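# When does a Dynkin game have a value?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider zero-sum Dynkin games in continuous time whose payoffs are arbitrary uniformly integrable families of random variables indexed by stopping times. We assume no path regularity, no order between the payoffs and no Mokobodzki condition. We give an explicit necessary and sufficient condition on the payoffs for the game to have a value at every starting time. When the condition fails, we identify the upper and lower values and bound their difference from both sides. We treat both randomized and pure strategies. For ordered payoffs we also show that semicontinuity in expectation alone gives a saddle point.

## 1. Setting and results

### 1.1 The game

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ satisfy the usual conditions, with $T<\infty$. An infinite horizon with a payoff at infinity reduces to this case by a deterministic time change. Let $\mathcal T$ be the set of $[0,T]$-valued stopping times, let $\mathcal T_\theta=\{\tau\in\mathcal T:\tau\ge\theta\}$, and write $E_\theta=E[\,\cdot\mid\mathcal F_\theta]$. Relations between random variables hold almost surely.

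A **family** is a uniformly integrable collection $(\phi(\tau))_{\tau\in\mathcal T}$ such that $\phi(\tau)$ is $\mathcal F_\tau$-measurable and $\phi(\tau)=\phi(\tau')$ on $\{\tau=\tau'\}$. Every progressive process of class (D) defines a family. Relations between families are required at every stopping time.

As in [1], $\phi$ is **right-USCE** (resp. **left-USCE**) if $\limsup_n E\phi(\theta_n)\le E\phi(\theta)$ whenever $\theta_n\downarrow\theta$ (resp. $\theta_n\uparrow\theta$). It is **USCE** if it is both.

Fix three families $\xi,\zeta,\eta$. The maximizer chooses $\tau$, the minimizer chooses $\sigma$, and the payoff is
$$R(\tau,\sigma)=\xi(\tau)1_{\{\tau<\sigma\}}+\zeta(\sigma)1_{\{\sigma<\tau\}}+\eta(\tau)1_{\{\tau=\sigma\}}.$$
Since $\xi(T)$ and $\zeta(T)$ are never paid, we set $\xi(T)=\zeta(T)=\eta(T)$. The game of [1] is the case $\eta=\xi$.

A **strategy from $\theta$** is a finite list $\beta=(\sigma_j,b_j)_j$, where $\sigma_j\in\mathcal T_\theta$, the weight $b_j\ge0$ is $\mathcal F_{\sigma_j}$-measurable, and $\sum_jb_j=1$. We extend $R$ bilinearly, so that $R(\tau,\beta)=\sum_jb_jR(\tau,\sigma_j)$. A strategy is **pure** if its weights take values in $\{0,1\}$. It is then equivalent to the stopping time $\sum_jb_j\sigma_j$. For processes, allowing general mixed strategies changes nothing (Proposition 11).

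With $\alpha,\beta$ ranging over strategies from $\theta$, define
$$\overline V(\theta)=\operatorname*{ess\,inf}_\beta\operatorname*{ess\,sup}_{\tau\in\mathcal T_\theta}E_\theta R(\tau,\beta),\qquad \underline V(\theta)=\operatorname*{ess\,sup}_\alpha\operatorname*{ess\,inf}_{\sigma\in\mathcal T_\theta}E_\theta R(\alpha,\sigma).$$
Define $\overline V^{\,p}$ and $\underline V^{p}$ in the same way with pure strategies. The game is **fair** if $\overline V=\underline V$ at every $\theta$. It is **purely fair** if $\overline V^{\,p}=\underline V^{p}$ at every $\theta$.

### 1.2 Best previous results

* Kobylanski, Quenez and Roger de Campagnolle [1], following [2, 3], prove pure fairness for $\eta=\xi$ under two hypotheses. First, both $\xi$ and $-\zeta$ are right-USCE. Second, Mokobodzki's condition holds: a difference of finite nonnegative supermartingales lies between $\xi$ and $\zeta$. Their assumptions imply uniform integrability. Their saddle-point theorem also requires a strong form of left-USCE and strict separation of the payoffs.
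* Grigorova, Imkeller, Ouknine and Quenez [4] and Klimsiak and Rzymowski [5] treat ordered optional payoffs with a semimartingale between them. They obtain a value over stopping times when $\xi$ and $-\zeta$ are right upper semicontinuous. Without this assumption they solve a different, extended game.
* Without Mokobodzki's condition, pure fairness is known for ordered right-continuous payoffs (Lepeltier and Maingueneau [6]). Saddle points are known for ordered càdlàg payoffs under conditions on the jumps (Klimsiak [7], Klimsiak and Rzymowski [8]).
* Without order, Laraki and Solan [9], improving on [10], prove that the randomized value exists when $\xi$ and $\zeta$ are right-continuous. Guo [11] characterizes pure fairness in discrete time and for payoffs with regular paths.

The papers [4, 5, 7, 8] also cover nonlinear expectations, which we do not consider.

### 1.3 New results

Let $\phi^*(\theta)$ and $\phi_*(\theta)$ be the upper and lower limits of $\phi$ strictly to the right of $\theta$. They are defined for families in Section 2. For an optional process they equal $\limsup_{t\downarrow\theta,\,t>\theta}\phi_t$ and $\liminf_{t\downarrow\theta,\,t>\theta}\phi_t$ on $\{\theta<T\}$.

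Let $F_\theta(c)$ be the value, in mixed strategies, of the matrix game
$$\begin{pmatrix}\eta(\theta)&\xi(\theta)\\ \zeta(\theta)&c\end{pmatrix},$$
in which the row player maximizes. Write $F(\phi)$ for the family $\theta\mapsto F_\theta(\phi(\theta))$. Put
$$\delta=\big(F(\xi^*)-F(\zeta_*)\big)^+,\qquad \kappa(\theta)=\operatorname{ess\,inf}\{\tau\in\mathcal T_\theta:\xi^*(\tau)\ge\zeta_*(\tau)\text{ a.s.}\}.$$

For $\rho\in\mathcal T$ and $h\in L^1(\mathcal F_\rho)$, let $\Gamma(\rho,h)$ be the game terminated at $\rho$ with payoff $h$. Formally, each $\phi\in\{\xi,\zeta,\eta\}$ is replaced by $\tau\mapsto\phi(\tau)1_{\{\tau<\rho\}}+h1_{\{\tau\ge\rho\}}$.

**Theorem 1.** *Let $\xi,\zeta,\eta$ be arbitrary families. Let $\theta\in\mathcal T$ and $\kappa=\kappa(\theta)$.*

**(a)** *For every $h\in L^1(\mathcal F_\kappa)$, the game $\Gamma(\kappa,h)$ has a value $v(\theta;h)$ at $\theta$. Moreover,*
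$$\overline V(\theta)=v\big(\theta;F(\xi^*)(\kappa)\big),\qquad \underline V(\theta)=v\big(\theta;F(\zeta_*)(\kappa)\big).$$

**(b)** *We have $\delta(\theta)\le\overline V(\theta)-\underline V(\theta)\le E_\theta\,\delta(\kappa)$.*

**(c)** *The game is fair if and only if $\delta=0$. Equivalently, the following holds at every stopping time.*

| On the event | Required inequality |
|---|---|
| $\xi\le\eta\le\zeta$ | $\xi^*\wedge\zeta\le\xi\vee\zeta_*$ |
| $\eta<\xi\wedge\zeta$ | $\xi^*\wedge\zeta\le\zeta_*$ |
| $\eta>\xi\vee\zeta$ | $\xi^*\le\xi\vee\zeta_*$ |
| $\zeta\le\eta\le\xi$ | none |

**(d)** *Suppose that*
$$\xi\wedge\zeta\le\eta\le\xi\vee\zeta.\tag{B}$$
*Then $\overline V^{\,p}=\overline V$ and $\underline V^{p}=\underline V$, so (a)–(c) hold for ordinary stopping times.*

In particular, **the game of [1] is purely fair if and only if $\xi^*\wedge\zeta\le\xi\vee\zeta_*$.**

A family $\phi$ is right-USCE exactly when $\phi^*\le\phi$ (Lemma 5). The table therefore shows that each of the following conditions suffices for fairness, and for pure fairness under (B).

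1. $\xi$ is right-USCE and $\xi\le\eta$, with $\zeta$ arbitrary. This removes from [1] Mokobodzki's condition, the order, and all regularity of $\zeta$.
2. $\xi^*\le\zeta_*$. This holds if $\xi\le Z\le\zeta$ for some adapted process $Z$ with right limits, so it needs no semicontinuity.
3. $\xi$ and $-\zeta$ are right-USCE, with no order and $\eta$ arbitrary. This extends the existence theorem of [9].

**Example.** Let $X$ be a one-dimensional Brownian motion and let $f\le g$ be bounded Borel functions. Take $\xi=\eta=f(X)$, and $\zeta=g(X)$ before $T$. Immediately after a stopping time $\theta<T$, the path covers a neighbourhood of $X_\theta$. Hence $\xi^*=\bar f(X)$ and $\zeta_*=\underline g(X)$ before $T$, where $\bar f$ and $\underline g$ are the upper and lower semicontinuous envelopes. Every point is hit before $T$ with positive probability. So the game is purely fair if and only if $\bar f\wedge g\le f\vee\underline g$ on $\mathbb R$.

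This holds for $f=1_{\mathbb Q}$ and $g=f+\frac12$, although neither payoff is right-semicontinuous and no semimartingale lies between them. It fails for $f=1_{\mathbb Q}$ and $g=1-1_{\mathbb Q+\sqrt2}$.

The next theorem characterizes pure fairness without (B).

**Theorem 2.** *Let $L=\xi\wedge\eta$ and $U=\zeta\vee\eta$. Let $Y$ be the upper value of the ordered game with payoffs $(L,U,\eta)$ in place of $(\xi,\zeta,\eta)$. The original game is purely fair if and only if*
$$U\wedge(\xi\vee\xi^*)\le Y\le L\vee(\zeta\wedge\zeta_*).\tag{1}$$
*Its value is then $Y$.*

For right-continuous payoffs, (1) reduces to Guo's condition $\xi\wedge\zeta\le Y\le\xi\vee\zeta$.

**Theorem 3.** **(a)** *Suppose $\xi\le\eta\le\xi\vee\zeta$ and $\xi$ is USCE. Then the game is purely fair, with value $V$ say, and the maximizer has an optimal stopping time from every $\theta$.*

**(b)** *Suppose $\xi\le\eta\le\zeta$, and both $\xi$ and $-\zeta$ are USCE. Then, for every $\theta$,*
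$$\hat\tau=\operatorname{ess\,inf}\{\tau\in\mathcal T_\theta:V(\tau)=\xi(\tau)\},\qquad \hat\sigma=\operatorname{ess\,inf}\{\sigma\in\mathcal T_\theta:V(\sigma)=\zeta(\sigma)\}$$
*form a saddle point: $E_\theta R(\tau,\hat\sigma)\le V(\theta)\le E_\theta R(\hat\tau,\sigma)$ for all $\tau,\sigma\in\mathcal T_\theta$.*

Part (b) needs none of the Mokobodzki conditions of [1, 4, 5], the separation assumption of [1], or the càdlàg paths of [7, 8].

**Method and credit.** The submartingale property of the upper value before it approaches $\xi$ goes back to [6]. The matrix game is standard in discrete time; see [12]. Spreading out a stopping time to avoid ties, and cutting the game where the payoffs first cross, are ideas of [9]. The families $L,U$ come from [11]. The main new step is the comparison argument of Proposition 10, which needs no regularity from the left and no decomposition of the value.

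## 2. Preliminaries

### 2.1 The matrix game

Suppressing $\theta$, we have
$$\begin{aligned}F(c)&=\min_{q\in[0,1]}\max\{q\eta+(1-q)\xi,\ q\zeta+(1-q)c\}\\&=\max_{p\in[0,1]}\min\{p\eta+(1-p)\zeta,\ p\xi+(1-p)c\}.\end{aligned}\tag{2}$$
Thus $F$ is nondecreasing and 1-Lipschitz, and $\xi\wedge\eta\le F\le\zeta\vee\eta$. A minimizer $q$ can be chosen as a Borel function of $(\xi,\zeta,\eta,c)$.

**Lemma 4.** *The inequality $F(\xi^*)\le F(\zeta_*)$ is equivalent to the table in Theorem 1(c). Under (B), the optimizers in (2) can be chosen measurably in $\{0,1\}$.*

*Proof.* If $\zeta\le\eta\le\xi$, then $F\equiv\eta$. If $\xi\le\eta\le\zeta$, then $F(c)=\xi\vee(c\wedge\zeta)$. In both cases the matrix has a pure saddle point, which proves the second claim.

Suppose $\eta<\xi\wedge\zeta$. For $c\ge\xi\wedge\zeta$ we have $F(c)=c\wedge\zeta$. For smaller $c$,
$$F(c)=\frac{\xi\zeta-\eta c}{\xi+\zeta-\eta-c},\qquad F'(c)=\frac{(\xi-\eta)(\zeta-\eta)}{(\xi+\zeta-\eta-c)^2}>0.$$
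The case $\eta>\xi\vee\zeta$ is symmetric.

So $F$ is strictly increasing on an open interval $I$ and constant on each component of its complement. In the four rows of the table, $I$ is respectively $(\xi,\zeta)$, $(-\infty,\zeta)$, $(\xi,\infty)$ and $\emptyset$. Finally, $F(\xi^*)\le F(\zeta_*)$ holds exactly when no $c\in I$ satisfies $\zeta_*<c<\xi^*$. This gives the table. ∎

### 2.2 Right limits of families

We often use the fact that $\tau1_A+\tau'1_{A^c}$ is a stopping time when $A\in\mathcal F_\tau\cap\mathcal F_{\tau'}$.

Put $\theta^n=(\theta+1/n)\wedge T$. Let $\mathcal N_n(\theta)$ be the set of $\tau\in\mathcal T_\theta$ such that $\tau\le\theta^n$, and $\tau>\theta$ on $\{\theta<T\}$. For a family $\phi$, define
$$S_n(\theta)=\operatorname*{ess\,sup}_{\tau\in\mathcal N_n(\theta)}\phi(\tau),\qquad \phi^*(\theta)=\inf_nS_n(\theta),\qquad \phi_*=-(-\phi)^*.$$
For any $\tau\in\mathcal T$, pasting $\tau$ with $\theta^n$ shows that
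$$\phi(\tau)\le S_n(\theta)\quad\text{on }\{\theta<\tau\le\theta^n\}.\tag{3}$$
For an optional process, the optional section theorem applied to the sets $\{\theta<t\le\theta^n,\ \phi_t>r\}$, $r\in\mathbb Q$, gives $S_n(\theta)=\sup_{\theta<t\le\theta^n}\phi_t$ on $\{\theta<T\}$. This justifies the pathwise description in Section 1.3, which the proofs do not use.

**Lemma 5.** *Let $\phi,\psi$ be families and $\theta\in\mathcal T$.*

**(a)** *$\phi^*$ is a family, and there are $\tau_n\in\mathcal N_n(\theta)$ with $\phi(\tau_n)\to\phi^*(\theta)$ in $L^1$.*

**(b)** *The numbers $e_n(\phi,\theta)=\sup_{\tau\in\mathcal T}E\big[(\phi(\tau)-\phi^*(\theta))^+1_{\{\theta<\tau\le\theta^n\}}\big]$ tend to $0$.*

**(c)** *$(\phi\vee\psi)^*=\phi^*\vee\psi^*$, $(\phi+\psi)^*\le\phi^*+\psi^*$, and $(\phi^*)^*\le\phi^*$.*

**(d)** *$\phi$ is right-USCE if and only if $\phi^*\le\phi$.*

*Proof.* (a) The variables $S_n(\theta)$ are $\mathcal F_{\theta^n}$-measurable and decrease in $n$. By right-continuity of the filtration, $\phi^*(\theta)$ is $\mathcal F_\theta$-measurable. Pasting gives $\phi^*(\theta)=\phi^*(\theta')$ on $\{\theta=\theta'\}$. Also $\phi^*(\theta)\ge\limsup_n\phi(\theta^n)>-\infty$, because $\liminf_n|\phi(\theta^n)|<\infty$ by Fatou's lemma.

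Fix $n$ and put $g_n=(\phi^*(\theta)\wedge n)-1/n$. Write $S_n(\theta)=\sup_k\phi(\nu_k)$ with $\nu_k\in\mathcal N_n(\theta)$. The events $A_k=\{\phi(\nu_k)>g_n\}\in\mathcal F_{\nu_k}$ cover $\Omega$. Choose $N$ with $P(\bigcup_{k\le N}A_k)\ge1-1/n$, and set
$$\tau_n=\min_{k\le N}\big(\nu_k1_{A_k}+\theta^n1_{A_k^c}\big)\in\mathcal N_n(\theta).$$
On $\bigcup_{k\le N}A_k$ we have $g_n<\phi(\tau_n)\le S_n(\theta)$. Hence $\phi(\tau_n)\to\phi^*(\theta)$ in probability, in the extended real line. By uniform integrability the limit is finite and the convergence holds in $L^1$. The $L^1$-closure of a uniformly integrable set is uniformly integrable, so $\phi^*$ is a family.

(b) The integrands are uniformly integrable. By (3) they are bounded by $S_n(\theta)-\phi^*(\theta)$, which tends to $0$.

(c) The first two statements follow from the definition. If $\tau\in\mathcal N_{2n}(\theta)$, then $\mathcal N_{2n}(\tau)\subset\mathcal N_n(\theta)$, so $\phi^*(\tau)\le S_n(\theta)$. This gives the third.

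(d) If $\theta_k\downarrow\theta$, then $\limsup_k\phi(\theta_k)\le\phi(\theta)\vee\phi^*(\theta)$ by (3). Fatou's lemma for uniformly integrable sequences gives the "if" part.

Conversely, take $\tau_n$ from (a). Along a sufficiently sparse subsequence, $\nu_k=\min_{j\le k}\tau_{n_j}$ equals $\tau_{n_k}$ with probability tending to $1$. Then $\nu_k\downarrow\theta$ and $\phi(\nu_k)\to\phi^*(\theta)$ in $L^1$. Let $A=\{\phi^*(\theta)>\phi(\theta)\}$. The right-USCE property along $\nu_k1_A+\theta1_{A^c}$ forces $P(A)=0$. ∎

**Lemma 6.** *Let $\phi$ be a family with $\phi(T)\ge0$. Define its **debut** after $\theta$ by $\rho=\operatorname{ess\,inf}\{\tau\in\mathcal T_\theta:\phi(\tau)\ge0\text{ a.s.}\}$. Then $\rho\in\mathcal T_\theta$, and*
$$\phi(\tau)<0\ \text{ on }\{\tau<\rho\}\ \text{ for every }\tau\in\mathcal T_\theta,\qquad \phi(\rho)\vee\phi^*(\rho)\ge0.$$

*Proof.* The set defining $\rho$ contains $T$ and is stable under minima. So it contains a sequence $\nu_k\downarrow\rho$, and $\rho$ is a stopping time. For $\tau\in\mathcal T_\theta$, the time equal to $\tau$ on $\{\phi(\tau)\ge0\}$ and to $T$ elsewhere belongs to this set. This gives the first inequality. On $\{\phi(\rho)<0\}$ we have $\nu_k>\rho$ for all $k$, so (3) gives $\phi^*(\rho)\ge0$ there. ∎

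The time $\kappa=\kappa(\theta)$ is the debut of $\phi=\xi^*-\zeta_*$, and $\phi^*\le\phi$ by Lemma 5(c). Therefore
$$\xi^*(\tau)<\zeta_*(\tau)\ \text{ on }\{\tau<\kappa\}\ \text{ for }\tau\in\mathcal T_\theta,\qquad \xi^*(\kappa)\ge\zeta_*(\kappa).\tag{4}$$

## 3. The upper and lower values

Every strategy is a mixture of stopping times. Indeed, for $\beta=(\sigma_j,b_j)_j$ and $u\in[0,1)$, put
$$\sigma^u=\inf\Big\{t:\sum_jb_j1_{\{\sigma_j\le t\}}>u\Big\}.$$
This is a stopping time taking its values among the $\sigma_j$. So $R(\tau,\sigma^u)$ has a jointly measurable version, and $R(\tau,\beta)=\int_0^1R(\tau,\sigma^u)\,du$. The same holds for the maximizer. Fubini's theorem then gives
$$\operatorname*{ess\,inf}_\sigma E_\theta R(\alpha,\sigma)\le E_\theta R(\alpha,\beta)\le\operatorname*{ess\,sup}_\tau E_\theta R(\tau,\beta).$$
Since either player may stop at once, it follows that
$$\xi\wedge\eta\le\underline V^{p}\le\underline V\le\overline V\le\overline V^{\,p}\le\zeta\vee\eta.\tag{5}$$

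In Sections 3 and 4 we treat two regimes together.

* In the **randomized regime**, all strategies are allowed and $(W,w)=(\overline V,\underline V)$.
* In the **pure regime**, (B) holds, only pure strategies are allowed, and $(W,w)=(\overline V^{\,p},\underline V^{p})$.

Replacing $(\xi,\zeta,\eta)$ by $(-\zeta,-\xi,-\eta)$ exchanges the players. It replaces $W$ by $-w$ and $F(c)$ by $-F(-c)$. So each statement about $W$ has a **dual** statement about $w$.

Both $W$ and $w$ are families. Uniform integrability follows from (5). For consistency, let $A=\{\theta=\theta'\}$. The map $\nu\mapsto\nu1_A+T1_{A^c}$ turns stopping times and strategies from either starting time into ones from the other, without changing payoffs on $A$. Moreover $E_\theta=E_{\theta'}$ on $A$.

Write $G_\theta(\beta)=\operatorname{ess\,sup}_{\tau\in\mathcal T_\theta}E_\theta R(\tau,\beta)$. Two strategies can be pasted along $A\in\mathcal F_\theta$ by joining the lists and multiplying their weights by $1_A$ and $1_{A^c}$. Stopping times can be pasted as well. Hence the essential extrema defining $G_\theta(\beta)$ and $W(\theta)$ are limits of monotone sequences, almost surely and in $L^1$. In particular, $EW(\theta)=\inf_\beta\sup_\tau ER(\tau,\beta)$. With Jensen's inequality we also get, for every $Z\in L^1(\mathcal F_\theta)$ and every allowed $\beta$,
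$$E(W(\theta)-Z)^+\le\sup_{\tau\in\mathcal T_\theta}E\big(R(\tau,\beta)-Z\big)^+.\tag{6}$$

**Lemma 7 (dynamic programming).** *If $\theta\le\rho$, then $W(\theta)$ is the upper value at $\theta$ of $\Gamma(\rho,W(\rho))$.*

*Proof.* Put $h=W(\rho)$, and let $R',G',W'$ refer to $\Gamma(\rho,h)$. For a strategy $\beta=(\sigma_j,b_j)_j$ from $\theta$, the variable $s=1-\sum_jb_j1_{\{\sigma_j<\rho\}}$ is $\mathcal F_\rho$-measurable. For a strategy $\gamma=(\nu_k,c_k)_k$ from $\rho$, let $\beta\oplus\gamma$ consist of the pairs $(\sigma_j,b_j1_{\{\sigma_j<\rho\}})$ and $(\nu_k,sc_k)$. Checking separately on $\{\tau<\rho\}$ and $\{\tau\ge\rho\}$ gives
$$R(\tau,\beta\oplus\gamma)=R'(\tau,\beta)+s1_{\{\tau\ge\rho\}}\big(R(\tau\vee\rho,\gamma)-h\big).\tag{7}$$
Therefore $W(\theta)\le G'_\theta(\beta)+E_\theta[G_\rho(\gamma)-h]$. The last term can be made arbitrarily small in $L^1$ by the choice of $\gamma$. So $W(\theta)\le W'(\theta)$.

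Conversely, given $\beta$, let $\gamma$ consist of $(T,1_{\{s=0\}})$ and the pairs $(\sigma_j\vee\rho,\ b_j1_{\{\sigma_j\ge\rho\}}/s)$, with $0/0=0$. Then $R(\cdot,\beta\oplus\gamma)=R(\cdot,\beta)$. For $\tau\in\mathcal T_\theta$ and $\nu\in\mathcal T_\rho$, apply (7) to $\tau1_{\{\tau<\rho\}}+\nu1_{\{\tau\ge\rho\}}$. This yields
$$G_\theta(\beta)\ge E_\theta R'(\tau,\beta)-E_\theta\big(h-E_\rho R(\nu,\gamma)\big)^+.$$
Since $G_\rho(\gamma)\ge h$, the last term can be made arbitrarily small in $L^1$ by the choice of $\nu$. So $G_\theta(\beta)\ge G'_\theta(\beta)$, and $W(\theta)\ge W'(\theta)$. Both constructions preserve purity. ∎

**Lemma 8 (waiting).** *Let $\theta\le\rho$.*

**(a)** *$EW(\theta)\le\sup_{\theta\le\tau\le\rho}E\big[\xi(\tau)1_{\{\tau<\rho\}}+W(\rho)1_{\{\tau=\rho\}}\big]$.*

**(b)** *Let $\varepsilon>0$. If $\xi(\tau)\le W(\tau)-\varepsilon$ on $\{\tau<\rho\}$ for all $\tau\in\mathcal T_\theta$, then $EW(\theta)\le EW(\rho)$.*

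*Proof.* For (a), apply Lemma 7 and let the minimizer stop at $T$.

For (b), let $m$ be the supremum in (a). Applying (a) from $\tau$ gives $EW(\tau)\le m$ whenever $\theta\le\tau\le\rho$. For a maximizing sequence $\tau_n$,
$$m-o(1)\le EW(\tau_n)-\varepsilon P(\tau_n<\rho)\le m-\varepsilon P(\tau_n<\rho).$$
Thus $P(\tau_n<\rho)\to0$, and uniform integrability gives $m=EW(\rho)$. ∎

**Lemma 9 (local bounds).** *In both regimes,*
$$F(\xi^*)\le W\le F(\xi^*\vee W_*),\qquad W^*\le\xi^*\vee\zeta_*,\tag{8}$$
$$F(\zeta_*\wedge w^*)\le w\le F(\zeta_*),\qquad w_*\ge\xi^*\wedge\zeta_*.\tag{9}$$

*Proof.* By duality it suffices to prove (8). Fix $\theta$. Families written without an argument are evaluated at $\theta$.

*First inequality.* Let $\beta=(\sigma_j,b_j)_j$ be a strategy from $\theta$, and put $q=\sum_jb_j1_{\{\sigma_j=\theta\}}$. This variable is $\mathcal F_\theta$-measurable, and $R(\theta,\beta)=q\eta+(1-q)\xi$.

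Take $\tau_n\in\mathcal N_n(\theta)$ with $\xi(\tau_n)\to\xi^*$ in $L^1$. Since $P(\theta<\sigma_j\le\tau_n)\to0$ for each $j$, we have $R(\tau_n,\beta)\to q\zeta+(1-q)\xi^*$ in $L^1$. By (2), $G_\theta(\beta)\ge F_\theta(\xi^*)$.

*Second inequality.* Put $C=\xi^*\vee W_*$. Let $q$ be an $\mathcal F_\theta$-measurable minimizer in (2) for $c=C$, chosen in $\{0,1\}$ in the pure regime. Take $\rho_n\in\mathcal N_n(\theta)$ with $W(\rho_n)\to W_*$ in $L^1$.

In $\Gamma(\rho_n,W(\rho_n))$, let the minimizer use the strategy $\{(\theta,q),(T,1-q)\}$. Against any $\tau\in\mathcal T_\theta$, the payoff is at most
$$F_\theta(C)+(\xi(\tau)-\xi^*)^+1_{\{\theta<\tau<\rho_n\}}+(W(\rho_n)-W_*)^+.$$
By Lemma 7, (6) and Lemma 5(b),
$$E\big(W-F_\theta(C)\big)^+\le e_n(\xi,\theta)+E|W(\rho_n)-W_*|\longrightarrow0.$$

*Third inequality.* Put $M=\xi^*\vee\zeta_*$, and consider first the randomized regime. Fix $N\ge1$ and $\varepsilon>0$. Choose $k$ with $e_k(\xi,\theta)\le\varepsilon$.

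Apply Lemma 5(a) to $-\zeta$ and pick sufficiently widely spaced terms of the resulting sequence. This gives $\sigma_1,\dots,\sigma_N\in\mathcal N_k(\theta)$ with
$$E|\zeta(\sigma_j)-\zeta_*|\le\varepsilon,\qquad P(\theta<T,\text{ the }\sigma_j\text{ are not all distinct})\le\varepsilon.$$
Take $\rho_n\in\mathcal N_n(\theta)$ with $W(\rho_n)\to W^*$ in $L^1$. Let $H_n$ be the event that $\theta<T$, the $\sigma_j$ are distinct, and $\rho_n<\min_j\sigma_j$. For large $n$ we have $P(\{\theta<T\}\setminus H_n)\le2\varepsilon$.

From $\rho_n$, use the strategy $\beta_n=(\sigma_j\vee\rho_n,1/N)_{j\le N}$. On $H_n$, a time $\tau\in\mathcal T_{\rho_n}$ ties with at most one $\sigma_j$. Hence, on $H_n$,
$$\big(R(\tau,\beta_n)-M\big)^+\le(\xi(\tau)-\xi^*)^+1_{\{\theta<\tau\le\theta^k\}}+\frac1N\sum_j|\zeta(\sigma_j)-\zeta_*|+\frac{|\eta(\tau)-M|}{N}.\tag{10}$$
On $\{\theta=T\}$ the left side vanishes. Let
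$$\omega(r)=\sup\big\{E\big[|R(\tau,\sigma)-M|1_A\big]:\tau,\sigma\in\mathcal T,\ P(A)\le r\big\}.$$
By uniform integrability, $\omega(r)\to0$ as $r\to0$. Apply (6) at $\rho_n$ and let $n\to\infty$:
$$E(W^*-M)^+\le2\varepsilon+\omega(2\varepsilon)+\frac1N\sup_\tau E|\eta(\tau)-M|.$$
Now let $\varepsilon\to0$ and $N\to\infty$.

In the pure regime take $N=1$. Since $\eta\le\xi\vee\zeta$, inequality (10) holds without its last term, and the same argument applies. ∎

## 4. Proof of Theorem 1

**Proposition 10.** *In either regime, suppose that $\xi^*\le\zeta_*$ at every time in $\mathcal T_{\theta_0}$. Then $W=w$ at every time in $\mathcal T_{\theta_0}$.*

The idea is that the gap $W-w$ cannot decrease in mean until a player has a reason to stop. At that moment, a positive gap forces a strictly larger gap immediately afterwards. This is impossible if the mean gap was already nearly maximal.

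*Proof.* All stopping times in this proof belong to $\mathcal T_{\theta_0}$. By the hypothesis, (8) and (9),
$$\xi^*\le w_*\le W_*\le W^*\le\zeta_*,\qquad \xi^*\le w_*\le w^*\le W^*\le\zeta_*.\tag{11}$$
So (8) and (9) give
$$W\le F(W_*),\qquad w\ge F(w^*).\tag{12}$$
Define
$$D=W-w\ge0,\qquad \Delta=(W_*-w^*)^+,\qquad K=1+|\xi-\eta|+|\zeta-\eta|.$$
Let $m=\sup_\theta ED(\theta)$ and $k=\sup_\theta EK(\theta)$. Both are finite.

Since $F$ is nondecreasing and 1-Lipschitz, (12) gives $D\le\Delta$. Lemma 5(c) gives $\Delta\le D_*$, and Lemma 5(a) gives $ED_*(\rho)\le m$ for every $\rho$. Thus
$$D\le\Delta,\qquad E\Delta(\rho)\le m\quad\text{for every }\rho.\tag{13}$$

Fix $\theta$ and $\varepsilon>0$. Let $\rho$ be the debut after $\theta$ of
$$\phi=\varepsilon+\max(\xi-W,\ w-\zeta).$$
Before $\rho$ we have $\xi<W-\varepsilon$ and $\zeta>w+\varepsilon$. Lemma 8(b) and its dual give
$$ED(\theta)\le ED(\rho).\tag{14}$$

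We claim that at time $\rho$
$$\Delta-D\ge\frac{\big((D-\varepsilon)^+\big)^2}{K}.\tag{15}$$
On $\{D\le\varepsilon\}$ this follows from (13). Work now on $\{D>\varepsilon\}$. There $\Delta=W_*-w^*>\varepsilon$, so Lemma 5(c) and (11) give
$$\phi^*\le\varepsilon+\max(\xi^*-W_*,\ w^*-\zeta_*)\le\varepsilon-\Delta<0.$$
By Lemma 6, $\phi(\rho)\ge0$ on this event. There are two cases.

*Case 1: $\xi\ge W-\varepsilon$.* Let $q$ be a minimizer in (2) for $c=w^*$. Then $q\eta+(1-q)\xi\le F(w^*)\le w$, so
$$qK\ge q(\xi-\eta)\ge\xi-w\ge D-\varepsilon.$$
Using the same $q$ for $c=W_*$ gives $F(W_*)\le F(w^*)+(1-q)\Delta$. By (12), $D\le(1-q)\Delta$. Hence $\Delta-D\ge q\Delta\ge(D-\varepsilon)^2/K$.

*Case 2: $\zeta\le w+\varepsilon$.* Let $p$ be a maximizer in (2) for $c=W_*$. Then $p\eta+(1-p)\zeta\ge W$, so $pK\ge W-\zeta\ge D-\varepsilon$. Also $F(w^*)\ge F(W_*)-(1-p)\Delta$. Hence $\Delta-D\ge p\Delta\ge(D-\varepsilon)^2/K$.

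This proves (15). Combining (13), (14), (15) and the Cauchy–Schwarz inequality,
$$m-ED(\theta)\ge E[\Delta(\rho)-D(\rho)]\ge\frac{\big(E(D(\rho)-\varepsilon)^+\big)^2}{k}\ge\frac{\big((ED(\theta)-\varepsilon)^+\big)^2}{k}.$$
Letting $ED(\theta)\to m$ gives $m\le\varepsilon$. Since $\varepsilon$ is arbitrary, $m=0$. ∎

**Proof of Theorem 1.** We work in either regime. Note that (B) is inherited by $\Gamma(\kappa,h)$.

(a) Let $\tau\in\mathcal T_\theta$. On $\{\tau<\kappa\}$, the upper and lower right limits of the payoffs of $\Gamma(\kappa,h)$ agree with the original ones, because $\tau^n<\kappa$ for large $n$. On $\{\tau\ge\kappa\}$ they all equal $h$. By (4), Proposition 10 applies to $\Gamma(\kappa,h)$ with $\theta_0=\theta$. So this game has a value $v(\theta;h)$.

By (8) and (9),
$$F(\xi^*)\le W\le F(\xi^*\vee\zeta_*),\qquad F(\xi^*\wedge\zeta_*)\le w\le F(\zeta_*).$$
Since $\xi^*(\kappa)\ge\zeta_*(\kappa)$, we get $W(\kappa)=F(\xi^*)(\kappa)$ and $w(\kappa)=F(\zeta_*)(\kappa)$. Lemma 7 and its dual now give the two formulas.

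(b) The lower bound follows from $W\ge F(\xi^*)$, $w\le F(\zeta_*)$ and $W\ge w$. For the upper bound, the payoffs of the two terminated games in (a) differ by $\delta(\kappa)1_{\{\tau\wedge\sigma\ge\kappa\}}\le\delta(\kappa)$. So their values at $\theta$ differ by at most $E_\theta\delta(\kappa)$.

(c) This follows from (b) and Lemma 4.

(d) Under (B), we have proved (a) in both regimes, with the same $\kappa$ and the same terminal payoffs. By (5), the pure value of $\Gamma(\kappa,h)$ equals its randomized value. So the formulas in (a) give the same result in both regimes. ∎

## 5. Proof of Theorem 2

**Reduction to games satisfying (B).** Fix $\sigma$. Given $\tau$, modify it on $\{\tau\ge\sigma\}$ so that it equals $\sigma$ where $\eta(\sigma)\ge\zeta(\sigma)$ and equals $T$ elsewhere. The modified stopping time earns
$$\xi(\tau)1_{\{\tau<\sigma\}}+U(\sigma)1_{\{\sigma\le\tau\}},$$
which is at least $R(\tau,\sigma)$. Hence $\overline V^{\,p}$ is the pure upper value of the game $(\xi,U,U)$. Dually, $\underline V^{p}$ is the pure lower value of $(L,\zeta,L)$.

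These two games satisfy (B). Their matrix values are $U\wedge(\xi\vee c)$ and $L\vee(\zeta\wedge c)$ respectively. Lemma 9 gives
$$\overline V^{\,p}\ge U\wedge(\xi\vee\xi^*),\qquad L\vee(\zeta\wedge\zeta_*\wedge L^*)\le\underline V^{p}\le L\vee(\zeta\wedge\zeta_*).\tag{16}$$

The game $(L,U,\eta)$ also satisfies (B). Let $y$ be its lower value. By Theorem 1(d) and the same reduction, $Y$ is the pure upper value of $(L,U,U)$, and $y$ is the pure lower value of $(L,U,L)$. Since $L\le\xi$ and $U\ge\zeta$,
$$\underline V^{p}\le y\le Y\le\overline V^{\,p}.\tag{17}$$

**Necessity.** If the game is purely fair, all terms of (17) coincide, and (16) gives (1).

**Sufficiency.** Assume (1). Then
$$L^*\wedge U\le U\wedge(\xi\vee\xi^*)\le L\vee(\zeta\wedge\zeta_*)\le L\vee U_*,$$
so $y=Y$ by Theorem 1(c). By duality it remains to prove $\underline V^{p}=Y$.

Fix $\theta$ and $\varepsilon>0$. Let $\rho$ be the debut of $\varepsilon+L-Y$ after $\theta$. We claim that $\underline V^{p}\ge Y-\varepsilon$ at time $\rho$.

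Where $L\ge Y-\varepsilon$, this follows from (16). Elsewhere, Lemmas 6 and 5(c) give $Y_*\le L^*+\varepsilon$. By (8), $Y\le L\vee L^*\vee Y_*$. Since $Y>L$ on this event, we obtain $Y\le L^*+\varepsilon$, and (1) gives $Y\le\zeta\wedge\zeta_*$. The claim again follows from (16).

Before $\rho$ we have $Y>L$, so $\zeta\ge Y$ by (1). Apply the dual of Lemma 8(a) to $(L,\zeta,L)$, and then Lemma 8(b) to $(L,U,\eta)$:
$$\begin{aligned}E\underline V^{p}(\theta)&\ge\inf_{\theta\le\sigma\le\rho}E\big[\zeta(\sigma)1_{\{\sigma<\rho\}}+\underline V^{p}(\rho)1_{\{\sigma=\rho\}}\big]\\&\ge\inf_{\theta\le\sigma\le\rho}EY(\sigma)-\varepsilon\ \ge\ EY(\theta)-\varepsilon.\end{aligned}$$
Together with (17), this gives $\underline V^{p}(\theta)=Y(\theta)$. ∎

## 6. Proof of Theorem 3

**(a)** Here (B) holds and $F(c)=\xi\vee(\zeta\wedge c)$. By Lemma 5(d), $\xi^*\le\xi$, so $F(\xi^*)=\xi\le F(\zeta_*)$. The game is therefore purely fair. By (8), its value satisfies
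$$\xi\le V\le\xi\vee\zeta,\qquad V\le\xi\vee V_*.\tag{18}$$

Let $\tau_n$ be the debut of $1/n+\xi-V$ after $\theta$. These times increase to a stopping time $\tau_\infty$. By Lemma 6, at $\tau_n$ either $V\le\xi+1/n$ or $V_*\le\xi^*+1/n$. In both cases, using (18) and $\xi^*\le\xi$,
$$V(\tau_n)\le\xi(\tau_n)+1/n.\tag{19}$$

Fix $\sigma\in\mathcal T_\theta$ and put
$$R_0(\tau,\sigma)=\xi(\tau\wedge\sigma)+(\zeta(\sigma)-\xi(\sigma))1_{\{\sigma<\tau\}}.$$
Since $\eta\ge\xi$, we have $R_0\le R$. On $\{\sigma<\tau_n\}$ we have $V(\sigma)>\xi(\sigma)$, so $\zeta(\sigma)\ge V(\sigma)$ by (18). Hence (19) and Lemma 8(b) give
$$ER_0(\tau_n,\sigma)\ge EV(\tau_n\wedge\sigma)-1/n\ge EV(\theta)-1/n.$$
Now $\tau_n\wedge\sigma\uparrow\tau_\infty\wedge\sigma$ and $1_{\{\sigma<\tau_n\}}\uparrow1_{\{\sigma<\tau_\infty\}}$. The left-USCE property of $\xi$ and dominated convergence yield $ER(\tau_\infty,\sigma)\ge EV(\theta)$.

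The variable $\operatorname{ess\,inf}_\sigma E_\theta R(\tau_\infty,\sigma)$ is at most $V(\theta)$, and its expectation is $\inf_\sigma ER(\tau_\infty,\sigma)\ge EV(\theta)$. So it equals $V(\theta)$, and $\tau_\infty$ is optimal.

**(b)** By (a) and duality, it suffices to show that $\tau_\infty=\hat\tau$. Any $\tau\in\mathcal T_\theta$ with $V(\tau)=\xi(\tau)$ dominates every $\tau_n$. So it is enough to prove $V(\tau_\infty)=\xi(\tau_\infty)$.

Consider the family $\psi(\sigma)=E_\sigma\zeta(\tau_\infty)-\zeta(\sigma)$, which vanishes at $\tau_\infty$. Put $r_n=\sup_{\tau_n\le\sigma\le\tau_\infty}E\psi(\sigma)$. This sequence is nonnegative and nonincreasing. We claim that $r_n\to0$.

Suppose not. By uniform integrability, there are $a>0$ and stopping times $\sigma_n\in[\tau_n,\tau_\infty]$ with $P(\psi(\sigma_n)\ge a)\ge a$ for all $n$. Replace $\sigma_n$ by $\tau_\infty$ outside $\{\psi(\sigma_n)\ge a\}$. Then
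$$\psi(\sigma_n)\ge a1_{\{\sigma_n<\tau_\infty\}},\qquad P(\sigma_n<\tau_\infty)\ge a.$$
The stopping times $\nu_n=\inf_{j\ge n}\sigma_j$ increase to $\tau_\infty$. Each infimum is attained pathwise, because $\sigma_j\le\tau_\infty$ and $\sigma_j\to\tau_\infty$. Consequently
$$E\zeta(\tau_\infty)-E\zeta(\nu_n)=E\psi(\nu_n)\ge aP(\nu_n<\tau_\infty)\ge a^2.$$
This contradicts the left-USCE property of $-\zeta$, and proves the claim.

The dual of Lemma 8(a), together with $V(\tau_\infty)\le\zeta(\tau_\infty)$, gives
$$EV(\tau_n)\ge\inf_{\tau_n\le\sigma\le\tau_\infty}E\big[V(\tau_\infty)+\zeta(\sigma)-\zeta(\tau_\infty)\big]=EV(\tau_\infty)-r_n.$$
By (19), $EV(\tau_\infty)\le\limsup_nE\xi(\tau_n)\le E\xi(\tau_\infty)$. Since $V\ge\xi$, we conclude that $V(\tau_\infty)=\xi(\tau_\infty)$. ∎

## 7. Two complements

### 7.1 General mixed strategies

Suppose the payoffs are progressive processes. As in [9], a general mixed strategy from $\theta$ is a jointly measurable collection $\beta=(\sigma^u)_{u\in[0,1)}$ of times in $\mathcal T_\theta$, with payoff $R(\tau,\beta)=\int_0^1R(\tau,\sigma^u)\,du$.

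**Proposition 11.** *Allowing general mixed strategies changes neither $\overline V$ nor $\underline V$.*

*Proof.* By duality we need only treat $\overline V$. Finite lists are special mixed strategies, and strategies can be pasted along events of $\mathcal F_\theta$. So it suffices to prove $\sup_\tau ER(\tau,\beta)\ge E\overline V(\theta)$ for every general $\beta$.

Let $\kappa=\kappa(\theta)$ and $h=F(\xi^*)(\kappa)$, and let $R'$ be the payoff of $\Gamma(\kappa,h)$. By Theorem 1(a), some finite list $\alpha$ satisfies $ER'(\alpha,\sigma)>E\overline V(\theta)-\varepsilon$ for all $\sigma\in\mathcal T_\theta$. By Fubini's theorem, some $\tau\in\mathcal T_\theta$ satisfies $ER'(\tau,\beta)>E\overline V(\theta)-\varepsilon$.

Define the $\mathcal F_\kappa$-measurable variables
$$s=\int_0^11_{\{\sigma^u\ge\kappa\}}\,du,\qquad q=\frac1s\int_0^11_{\{\sigma^u=\kappa\}}\,du\qquad(0/0=0).$$
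Let $A=\{q\eta(\kappa)+(1-q)\xi(\kappa)\ge h\}$. By (2), $q\zeta(\kappa)+(1-q)\xi^*(\kappa)\ge h$ on $A^c$. Take $\nu_n\in\mathcal N_n(\kappa)$ with $\xi(\nu_n)\to\xi^*(\kappa)$ in $L^1$, and set
$$\tau_n=\tau1_{\{\tau<\kappa\}}+(\kappa1_A+\nu_n1_{A^c})1_{\{\tau\ge\kappa\}}.$$
As in the first part of Lemma 9, $R(\tau_n,\beta)-R'(\tau,\beta)$ converges in $L^1$ to
$$s1_{\{\tau\ge\kappa\}}\Big(1_A\big(q\eta+(1-q)\xi\big)+1_{A^c}\big(q\zeta+(1-q)\xi^*\big)-h\Big)\ge0,$$
where the families are evaluated at $\kappa$. Hence $\sup_nER(\tau_n,\beta)\ge E\overline V(\theta)-\varepsilon$. ∎

### 7.2 The formula $V=J-J'$ needs no regularity

Suppose $\xi\le\eta\le\zeta$, and that the standing assumptions of [1] and Mokobodzki's condition hold. Sections 2 and 5 of [1] then provide, with no regularity assumption, integrable supermartingale systems $J,J'$ such that
$$J(\theta)=\operatorname*{ess\,sup}_{\tau\in\mathcal T_\theta}E_\theta(J'+\xi)(\tau),\qquad J'(\theta)=\operatorname*{ess\,sup}_{\sigma\in\mathcal T_\theta}E_\theta(J-\zeta)(\sigma).$$
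In particular $\xi\le J-J'\le\zeta$. The game is then purely fair with value $J-J'$, by the following direct argument.

For all $\tau,\sigma\in\mathcal T_\theta$,
$$R(\tau,\sigma)\ge(J-J')(\tau\wedge\sigma)-(J-J'-\xi)(\tau).$$
Since $EJ(\tau\wedge\sigma)\ge EJ(\tau)$ and $EJ'(\tau\wedge\sigma)\le EJ'(\theta)$, it follows that
$$ER(\tau,\sigma)\ge E(J'+\xi)(\tau)-EJ'(\theta).$$
The same computation holds with $E_\theta$ in place of $E$. Taking the essential infimum over $\sigma$ and then the essential supremum over $\tau$ gives $\underline V^{p}\ge J-J'$. Dually, $\overline V^{\,p}\le J-J'$.

Example 7.9 of [4] is presented as a deterministic game that satisfies Mokobodzki's condition and has no value. We have not examined its details. The argument above, which is independent of Theorem 1, shows that no such example exists for the game defined here.
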